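\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Resonances of eigen-energies and randomness of eigenstates\\ in the equilibration of quantum entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how eigen-energies and eigenstates control the entropy fluctuations of an isolated quantum system. For arbitrary eigenstates and any measurement with $N$ outcomes, we prove that the fluctuation is at most $C[\ln(eNd)/\sqrt d+k^{-2}]$, where $d$ is the effective dimension and the spectrum has no resonance up to order $k$. No coarse-graining is needed. The first term is optimal, and the second cannot be reduced below $k^{-3}$. Non-degenerate energies and gaps are therefore not enough to make the fluctuation vanish. For large $k$ we find the exact leading term of the variance. It shows that plane waves suppress fluctuations as well as Haar-random eigenstates do: both give the variance $(\pi^2/3-3)/N$. The role of random eigenstates is to protect the entropy against resonances, which can then act only through revivals.
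\end{abstract}
\maketitle

\section{Introduction}

Why the entropy of an isolated quantum system settles to a constant value is one of the oldest questions of quantum statistical mechanics. The answer that goes back to von Neumann~\cite{Neumann} rests on the eigen-energies. In its modern form~\cite{Reimann,Short}, non-degenerate energy gaps imply that the expectation value of an observable $A$ has temporal variance at most $\|A\|^2/d$, where $d$ is the effective number of populated levels. A second answer rests on the eigenstates, which in chaotic systems are expected to resemble random vectors~\cite{Berry,ETH}. Random eigenstates make observables equilibrate even when many gaps coincide~\cite{Masanes,Reimann16}.

Zhu and Wu~\cite{ZhuWu} compared the two mechanisms numerically. They exchanged the spectra of a square billiard and a chaotic billiard and followed the phase-space entropy of Han and Wu~\cite{Han} in the four resulting dynamics. They concluded that non-degenerate eigen-energies suppress revivals, that random eigenstates keep the fluctuations small, and that equilibration needs both.

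This entropy is difficult to treat rigorously because each Planck cell holds a single state. The probability of one cell typically fluctuates by as much as its mean, so the entropy can be steady only through cancellations between cells. The $H$ theorem of Ref.~\cite{Han} bounds the fluctuation relative to the entropy itself, which grows with the system. Meier {\it et al.}~\cite{Meier} bound the mean distance from the entropy of the time-averaged state by $\sqrt{N/d}$, up to logarithms, for a measurement with $N$ outcomes. This requires $N\ll d$, whereas Planck cells have $N\ge d$. The second laws of Ref.~\cite{Schindler} also need coarse measurements. Closest to our setting, Mark {\it et al.}~\cite{Mark} showed that a spectrum without resonances of any order generates the random phase ensemble~\cite{Nakata}. From its moments they derived Porter--Thomas statistics, over time and over outcomes, and a mean entropy deficit $1-\gamma$, with $\gamma$ Euler's constant. They also noted that chaos is not required. Concentration for random phases has been applied to entanglement in free systems~\cite{Lim}, and resonances of finite order have been studied for linear observables~\cite{Riddell}.

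Here we study the temporal standard deviation $\sigma$ of the entropy. Call a spectrum non-resonant to order $k$ if sums of $k$ energies coincide only trivially; $k=2$ is the usual gap condition. Our main bound is
\begin{equation}
\sigma\le C\Big[\frac{\ln(eNd)}{\sqrt d}+\frac1{k^2}\Big].
\label{main}
\end{equation}
It holds with an absolute constant for all eigenstates, all initial states and all measurements. For large $k$ it removes the factor $\sqrt N$ from the fluctuation bound that follows from Ref.~\cite{Meier}. We show that the first term is optimal and that a power law in $k$ is unavoidable. We then compute $\sigma^2$ to leading order. Table~\ref{table} gives the outcome for an exchange of spectra between plane waves and random eigenstates. A fully non-resonant spectrum and random eigenstates each reduce the variance to the same value, and having both gives no further gain. In this respect the conclusion of Ref.~\cite{ZhuWu} has to be revised for large systems.

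\begin{table}[h]
\caption{The variance $\sigma^2$ to leading order, for a large prime number $N$ of cells and a state that starts in one cell. Here $\kappa=\pi^2/3-3$. The left column uses the spectrum of Theorem~\ref{lower}(c), for any fixed $k\ge2$. The second row is averaged over the eigenstates.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & non-resonant to order $k$ & non-resonant to all orders\\
\hline
plane waves & at least $c_k>0$ & $\kappa/N$\\
Haar-random eigenstates & $\kappa/N$ & $\kappa/N$
\end{tabular}
\end{ruledtabular}
\end{table}

Section II defines the model and the entropy. Section III proves Eq.~(\ref{main}) and the lower bounds. Section IV gives the formula for the variance and treats random eigenstates. Section V summarizes the results and states what remains open.

\section{Model and quantum entropy}

We work in a Hilbert space of finite dimension and set $\hbar=1$. The letters $C,c$ denote positive absolute constants, unless a subscript shows a dependence. The state is
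\begin{equation}
\ket{\psi}=\sum_{n=1}^D\sqrt{q_n}\,\zeta_n\ket{\phi_n},\qquad \zeta_n=e^{i\theta_n},\quad\theta_n=-E_nt .
\end{equation}
The $E_n$ are the distinct populated energies, and $\phi_n$ is the normalized projection of the initial state on the corresponding eigenspace. The time-averaged state is $\omega=\sum_nq_n\ket{\phi_n}\bra{\phi_n}$, and $d=1/\sum_nq_n^2$.

Let $w_j$ be an orthonormal basis of $N$ cells, such as the Wannier basis of Ref.~\cite{Han}, and let $W_j=\ket{w_j}\bra{w_j}$. The entropy is
\begin{equation}
S=-\sum_jp_j\ln p_j,\qquad p_j=\braket{\psi|W_j|\psi}.
\end{equation}
In this section and in Theorem~\ref{upper}, the $W_j$ may be any $N$ positive operators that sum to the identity. Mixed initial states are then included by purification.

An overbar denotes the infinite-time average, and $\sigma^2=\overline{(S-\overline S)^2}$. The symbols $\E$, $\Var$ and $\Prob$ without subscript refer to independent uniform phases $\theta_n$. We put $S_{\rm eq}=\E S$ and $\sigma_*^2=\Var S$. The spectrum is {\it non-resonant to order $k$} if
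\begin{equation}
\Delta_k=\min\Big\{\Big|\sum_n\nu_nE_n\Big|:\ 0\ne\nu\in\mathbb Z^D,\ \sum_n\nu_n=0,\ \sum_n|\nu_n|\le2k\Big\}>0 .
\end{equation}
It is {\it fully non-resonant} if this holds for every $k$.

We have $\bar p_j=\tr\omega W_j$, and we ignore outcomes with $\bar p_j=0$. Define
\begin{equation}
x_j=p_j/\bar p_j,\qquad r_j=d\,\tr\omega^2W_j,\qquad R[f]=\sum_j\bar p_jf_j(x_j),
\end{equation}
where $f=(f_j)$ is a family of functions. The $r_j$ sum to one. With $h(x)=x\ln x$ and $K=-\sum_j(\ln\bar p_j)W_j$, the entropy splits into a linear part and a relative entropy,
\begin{equation}
S=L-R,\qquad L=\braket{\psi|K|\psi},\qquad R=R[h].
\end{equation}
The linear part has variance
\begin{equation}
\sigma_L^2=\Var L=\sum_{m\ne n}q_mq_n|\braket{\phi_m|K|\phi_n}|^2 .
\end{equation}

For a cell of rank one,
\begin{equation}
x_j=|z_j|^2,\qquad z_j=\sum_nu_{jn}\zeta_n,\qquad u_{jn}=\sqrt{q_n/\bar p_j}\,\braket{w_j|\phi_n},\qquad\sum_n|u_{jn}|^2=1 .
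\end{equation}
Let $\tau_j^2$ be the sum of all but the four largest $|u_{jn}|^2$. A general $W_j$ is a sum of positive operators of rank one. Then $x_j=\sum_s\mu_s|z_s|^2$ is a convex combination of variables of this form, and we set $\tau_j^2=\sum_s\mu_s\tau_s^2$. Finally, let
\begin{equation}
\Theta=\sum_j\bar p_j\tau_j^2\le1,\qquad\epsilon_k=\Theta k^{-2}+k^{-3}.
\end{equation}
If each cell overlaps at most four eigenstates, then $\Theta=0$.

\section{Time evolution and resonances}

\subsection{An $H$ theorem without coarse-graining}

\begin{theorem}\label{upper}
For all eigenstates, initial states and measurements,
\begin{equation}
|\sigma_*-\sigma_L|\le\sqrt{\Var R}\le\frac C{\sqrt d},\qquad\sigma_L\le\frac{\ln(eNd)}{\sqrt d}.
\label{torus}
\end{equation}
If the spectrum is non-resonant to order $k\ge2$, then
\begin{equation}
|\overline S-S_{\rm eq}|\le C\epsilon_k,\qquad|\sigma-\sigma_*|\le C\big(\epsilon_k+k^{-1/4}d^{-1/2}\big),
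\label{transfer}
\end{equation}
and on every time interval $I$ of length at least $2\pi/\Delta_k$,
\begin{equation}
\Big(\frac1{|I|}\int_I(S-S_{\rm eq})^2dt\Big)^{1/2}\le C\big(\sigma_L+d^{-1/2}+\epsilon_k\big).
\label{window}
\end{equation}
\end{theorem}

Equation (\ref{main}) follows. The nonlinear part $R$ obeys the same bound as a single bounded observable, however many cells there are. The time needed in Eq.~(\ref{window}) is typically polynomial in $D$ at fixed $k$. Indeed, for independent energies with probability densities at most $1/\Lambda$, a union bound shows that $\Delta_k\le y$ with probability at most $2yD^{2k}/\Lambda$.

The proof uses three lemmas. The first concerns one outcome, and we drop the index $j$.

\begin{lemma}\label{one}
For integers $l\ge1$ and for $y>0$,
\begin{equation}
\E x^l\le l!,\qquad(\E x^l)^{1/l}\le(2+\tau\sqrt l)^2,\qquad\Prob(x\le y^2)\le C\min(y,\,y^2/\tau^2).
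\end{equation}
In particular, $\E\ln^4x\le C$.
\end{lemma}

{\it Proof.} First let $x=|z|^2$, with $|u_1|\ge|u_2|\ge\cdots$. Expanding the power gives $\E|\sum v_n\zeta_n|^{2l}\le l!\,(\sum|v_n|^2)^l$ for any $v$. The first four terms of $z$ have total modulus at most 2. Both moment bounds follow.

The characteristic function of $z$ at wave number $s$ is $\prod_nJ_0(s|u_n|)$. Its modulus is at most $\Pi(s)=\prod_n(1+s^2|u_n|^2)^{-1/4}$, because $0\le J_0(v)\le e^{-v^2/4}$ for $0\le v\le1$ and $|J_0(v)|\le\sqrt{2/\pi v}$ for $v\ge1$. Hence
\begin{equation}
\Prob(|z|\le y)\le e\,\E e^{-|z|^2/y^2}\le\frac{ey^2}2\int_0^\infty e^{-y^2s^2/4}\,\Pi(s)\,s\,ds .
\end{equation}
We use $1+s^2v\ge(1+s^2b)^{v/b}$ for $0\le v\le b$. If $|u_1|^2\le1/2$, it gives $\Pi\le\sqrt2/s$, so the probability is at most $Cy$. If $|u_1|^2>1/2$, the same bound follows by fixing the other phases, since $z$ is then uniform on a circle of radius $|u_1|$. If $\tau>0$, take $b=|u_5|^2$. Then $\Pi\le(1+s^2b)^{-1-\tau^2/4b}$ and $\int\Pi\,s\,ds\le2/\tau^2$, which gives the bound $Cy^2/\tau^2$.

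For a convex combination, the moment bounds follow from Minkowski's inequality. If a weighted mean of non-negative $X_s$ is at most $y^2$, then the indices with $X_s\le2y^2$ carry at least half of the weight. This event therefore has probability at most $2\max_s\Prob(X_s\le2y^2)$. Apply this to $X_s=|z_s|^2$ with weights $\mu_s$, and to $X_s=\tau^2|z_s|^2/\tau_s^2$ with weights $\mu_s\tau_s^2/\tau^2$, omitting the indices with $\tau_s=0$. \done

The second lemma captures the cancellation between cells. A common phase is unobservable, so every fluctuation involves at least two levels, and the variance can be bounded by mixed second derivatives. Inequalities of this type are used in higher-order concentration of measure~\cite{BGS}. Write $\Gamma f=(f')^2+(xf'')^2$.

\begin{lemma}\label{hess}
If each $f_j$ is a real polynomial plus a real multiple of $h$, then
\begin{equation}
\Var R[f]\le\frac{16}d\sum_jr_j\,\E\,\Gamma f_j(x_j).
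\end{equation}
\end{lemma}

{\it Proof.} We may assume that the $f_j$ are smooth. The general case follows by replacing $h(x)$ with $h(x+\varepsilon)$ and using Lemma~\ref{one} for dominated convergence. Every Fourier mode $e^{i\nu\cdot\theta}$ of $R[f]$ has $\sum\nu_n=0$. A non-constant mode thus has $\sum_{m\ne n}\nu_m^2\nu_n^2\ge2$. With $\partial_n=\partial/\partial\theta_n$, Parseval's identity gives
\begin{equation}
\Var R[f]\le\frac12\sum_{m\ne n}\E\big(\partial_m\partial_nR[f]\big)^2 .
\label{poincare}
\end{equation}
Put $\psi_n=\sqrt{q_n}\zeta_n\phi_n$, $\alpha_j=f_j'(x_j)$, $\beta_j=x_jf_j''(x_j)$ and $v_{jn}=\partial_np_j/\sqrt{p_j}$, with $v_{jn}=0$ where $p_j=0$. For $m\ne n$,
\begin{equation}
\partial_m\partial_nR[f]=2\,{\rm Re}\braket{\psi_m|A|\psi_n}+B_{mn},\qquad A=\sum_j\alpha_jW_j,\quad B_{mn}=\sum_j\beta_jv_{jm}v_{jn}.
\end{equation}
From $\sum_j(\alpha_j-A)W_j(\alpha_j-A)\ge0$ we get $A^2\le\sum_j\alpha_j^2W_j$. Therefore
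\begin{equation}
\sum_{m,n}|\braket{\psi_m|A|\psi_n}|^2=\tr(\omega A\omega A)\le\tr\omega^2A^2\le\frac1d\sum_jr_j\alpha_j^2 .
\label{linear}
\end{equation}
For a real vector $y$, let $\psi_y=\sum_ny_n\psi_n$. The Cauchy--Schwarz inequality gives $(y\cdot v_j)^2\le4\braket{\psi_y|W_j|\psi_y}$. This has two consequences. One is $v_{jn}^2\le4q_n\braket{\phi_n|W_j|\phi_n}$. The other is $\sum_l(y\cdot v_l)^2\le4\sum_nq_ny_n^2$, a form of the quantum bound on the Fisher information~\cite{BC}. Using $2\beta_j\beta_l\le\beta_j^2+\beta_l^2$, we find
\begin{equation}
\sum_{m,n}B_{mn}^2=\sum_{j,l}\beta_j\beta_l(v_j\cdot v_l)^2\le4\sum_j\beta_j^2\sum_nq_nv_{jn}^2\le\frac{16}d\sum_jr_j\beta_j^2 .
\end{equation}
Insert these two estimates in Eq.~(\ref{poincare}). \done

A spectrum that is non-resonant to finite order imitates independent phases only for polynomials. The third lemma encloses $h$ between two polynomials. The method of smoothing in Fourier space and then truncating the Taylor series comes from the theory of bounded independence~\cite{DKN}. We adapt the smoothing scale to each cell.

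\begin{lemma}\label{poly}
For each outcome and each integer $m\ge2$ there are real polynomials $P,Q$ of degree at most $m$ such that $|h-P|\le Q$ on $[0,\infty)$ and
\begin{equation}
\E Q(x)\le C(\tau^2m^{-2}+m^{-3}),\qquad\E\,\Gamma Q(x)\le Cm^{-1/2}.
\end{equation}
\end{lemma}

{\it Proof.} We regard functions of $x$ as radial functions on the plane, with $x=|z|^2$. Then $\Gamma f$ is at most $C$ times the squared norm of the Hessian, because $\partial_z\partial_{\bar z}f=f'+xf''$ and $|\partial_z^2f|=|xf''|$. Let $H(z)=h(|z|^2)$. Fix a real radial Schwartz function $\varphi$ whose Fourier transform is supported in the unit disc and equals one near the origin.

The bi-Laplacian of $H$ is $16\pi$ times the delta function. Hence $g=H-H*\varphi$ has Fourier transform $16\pi(1-\hat\varphi(\xi))|\xi|^{-4}$. This is integrable together with all its derivatives, so $|g(z)|\le C(1+|z|)^{-3}$. Let $G$ be a sufficiently large multiple of the convolution of $(1+|z|)^{-3}$ with $\varphi(z/2)^2$. Then $G\ge|g|$, and both $G$ and its Hessian are at most $C(1+|z|)^{-3}$.

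The third derivatives of $H$ are $O(1/|z|)$, so those of $H*\varphi$ are bounded. The Fourier transforms of $H*\varphi$ and $G$ are supported in the unit disc. By Bernstein's inequality, all their directional derivatives of order at least three are bounded by one constant. For $\lambda>0$, put
\begin{equation}
H_\lambda(z)=\lambda^{-2}(H*\varphi)(\lambda z)-|z|^2\ln\lambda^2,\qquad G_\lambda(z)=\lambda^{-2}G(\lambda z).
\end{equation}
Then $|H-H_\lambda|=\lambda^{-2}|g(\lambda z)|\le G_\lambda$. Let $P$ and $Q_0$ be the Taylor polynomials of $H_\lambda$ and $G_\lambda$ of order $2m-1$ at the origin. They are radial, hence polynomials in $x$. Both remainders are bounded by
\begin{equation}
\mathcal E=C\lambda^{-2}(\lambda|z|)^{2m}/(2m)!\,.
\end{equation}
The Hessians of the remainders and of $\mathcal E$ are at most $C(\lambda|z|)^{2m-2}/(2m-2)!$. With $Q=Q_0+2\mathcal E$ we obtain $|h-P|\le Q\le G_\lambda+3\mathcal E$.

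Now choose
\begin{equation}
\lambda=\frac{m}{12(1+\tau\sqrt m)}\ge\frac{\sqrt m}{24}.
\end{equation}
By Lemma~\ref{one}, the $L^{4m}$ norm of $\lambda|z|$ is at most $m/6$. For $m\le l\le2m$, the $L^2$ norm of $(\lambda|z|)^l/l!$ is therefore at most $(e/6)^l\le2^{-m}$. All remainder terms are thus exponentially small. Integrating the probability bound of Lemma~\ref{one} against $3(1+y)^{-4}dy$ gives
\begin{equation}
\E(1+\lambda|z|)^{-3}\le C\min(\lambda^{-1},\,\lambda^{-2}\tau^{-2}).
\end{equation}
This proves the bound on $\E\,\Gamma Q$. If $\tau\sqrt m\le1$, then $\lambda\ge m/24$ and $\E G_\lambda\le C\lambda^{-3}\le Cm^{-3}$. Otherwise $\lambda\ge\sqrt m/(24\tau)$ and $\E G_\lambda\le C\lambda^{-4}\tau^{-2}\le C\tau^2m^{-2}$. \done

{\it Proof of Theorem~\ref{upper}.} Since $\Gamma h=(1+\ln x)^2+1$, Lemmas~\ref{one} and~\ref{hess} give $\Var R\le C/d$. Next, $r_j/d\le\bar p_j\le1$. Equation (\ref{linear}) for $A=K$ and the concavity of $\ln^2$ on $[e,\infty)$ give
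\begin{equation}
d\,\sigma_L^2\le\sum_jr_j\ln^2(ed/r_j)\le\ln^2(eNd).
\end{equation}
This proves Eq.~(\ref{torus}).

Consider a polynomial of degree at most $m=\lfloor k/2\rfloor$ in the $x_j$. Its Fourier modes satisfy $\sum\nu_n=0$ and $\sum|\nu_n|\le k$, so their frequencies are separated by at least $\Delta_k$. Its mean and mean square over time therefore equal those for independent phases. By the theorem of Montgomery and Vaughan~\cite{MV}, its mean square on $I$ is at most $1+2\pi/(|I|\Delta_k)\le2$ times that value.

Let $k\ge4$, and take $P_j,Q_j$ from Lemma~\ref{poly}. The preceding remarks apply to $S_P=L-R[P]$ and to $R[Q]$, and $|S-S_P|\le R[Q]$ everywhere. Lemmas~\ref{hess} and~\ref{poly} give
\begin{equation}
\E R[Q]\le C\epsilon_k,\qquad e_k:=(\E R[Q]^2)^{1/2}\le C\big(\epsilon_k+k^{-1/4}d^{-1/2}\big).
\end{equation}
Both $\overline S$ and $S_{\rm eq}$ lie within $\E R[Q]$ of $\E S_P$. Both $\sigma$ and $\sigma_*$ lie within $e_k$ of $\sqrt{\Var S_P}$. This proves Eq.~(\ref{transfer}). Since $|S-S_{\rm eq}|\le|S_P-S_{\rm eq}|+R[Q]$, the left side of Eq.~(\ref{window}) is at most $\sqrt2(\sigma_*+2e_k)$.

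For $k=2,3$ the same remarks apply to $L$ and to each $x_j$, and it remains only to bound the mean square of $R$ by a constant. Jensen's inequality gives $1\le e^R\le\sum_j\bar p_jx_j^2$. The right side has mean at most 2 over phases or over all times, and at most 4 over $I$. \done

\subsection{Resonances of high order matter}

The next theorem shows that both terms in Eq.~(\ref{main}) are needed. We write ${\rm e}(y)=e^{2\pi iy}$. By {\it plane waves} we mean $\braket{w_j|\phi_n}={\rm e}(jn/N)/\sqrt N$, with $j,n\in\mathbb Z_N$.

\begin{theorem}\label{lower}
(a) There are fully non-resonant systems with $\sigma\ge c\ln(eNd)/\sqrt d$, for $d$ anywhere between $2$ and $cN$.

(b) For every $k\ge2$ and every $N$ divisible by three, there is a system that is non-resonant to order $k$ and has $d\ge N/3$, $\sigma_L=\Theta=0$ and $\sigma\ge ck^{-3}$.

(c) For every $k\ge2$ and all sufficiently large primes $N$, there is a spectrum, non-resonant to order $k$, for which plane waves and the initial state $w_0$ give $\sigma^2\ge c_k$.
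\end{theorem}

By (b), the term $k^{-3}$ in Theorem~\ref{upper} is exactly of the right order when $\Theta=0$. In (b) and (c), the expectation value of every bounded observable has variance $O(1/N)$~\cite{Short}, and yet the entropy keeps fluctuating as $N\to\infty$.

\medskip
{\it Proof of (a).} Let $N=2M+1$, and let $\chi$ be a unit vector spread evenly over $M$ cells other than $w_0$. Give population $y/2$ to each of the eigenstates $(w_0\pm\chi)/\sqrt2$. Let the other $M$ cells be eigenstates that share the remaining population equally. For $M^{-1/2}\le y\le1$ we have $1/d\le3y^2/2$. If $\theta$ is the relative phase of the first two eigenstates, then $S$ equals $-\frac y2\ln M\cos\theta$ plus a function of period $\pi$. Hence $\sigma^2\ge y^2\ln^2M/8\ge\ln^2M/(12d)$ for any distinct energies. \done

{\it Proof of (b).} We make many small blocks share one high harmonic. Choose $m\equiv1\pmod3$ with $k\le m\le k+2$. Take $N/3$ equally populated blocks of three cells. In each block the eigenstates are the three plane waves, with amplitudes proportional to $(1,1,\varepsilon)$. Then $\bar p_j=1/N$, $\sigma_L=\Theta=0$ and $d\ge N/3$. Give block $b$ the energies
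\begin{equation}
E_{b0},\qquad E_{b1},\qquad E_{b2}=(m+1)E_{b0}-mE_{b1}+\Omega,
\end{equation}
where $\Omega$ and all the $E_{b0},E_{b1}$ are rationally independent. In any integer relation between the energies, the coefficients in each block are a multiple of $\nu=(-m-1,m,1)$, and the multipliers sum to zero. The absolute values of the coefficients of a non-trivial relation thus sum to at least $4(m+1)>2k$.

Up to a constant, $S$ is the average over the blocks of
\begin{equation}
s(\zeta)=-\frac1{3(2+\varepsilon^2)}\sum_{j=0}^2H\big(\zeta_0+{\rm e}(j/3)\zeta_1+\varepsilon\,{\rm e}(2j/3)\zeta_2\big).
\end{equation}
The three energies of a block are rationally independent. Each block therefore contributes the same Fourier coefficient $\hat s(\nu)$ at the frequency $\Omega$, and $\sigma\ge|\hat s(\nu)|$. Since $3$ divides $m+2$, the three terms of $s$ contribute equally. It remains to estimate the coefficient of $\zeta_1^m\zeta_2$ in $H(w+\varepsilon\zeta_2)$, where $w=1+\zeta_1$.

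Expand the logarithm separately for $|w|>\varepsilon$ and $|w|<\varepsilon$. The coefficient of $\zeta_2$ is found to be
\begin{equation}
\varepsilon\bar w\big[\ln|w|^2+1+b(|w|/\varepsilon)\big],\qquad
b(r)=\begin{cases}r^2/2-2\ln r,&r\le1,\\ 1/(2r^2),&r\ge1.\end{cases}
\end{equation}
The coefficient of $\zeta_1^m$ in $\bar w(\ln|w|^2+1)$ is $(-1)^{m-1}/[m(m+1)]$. For $|\theta_1|<\pi$ the last term equals $\varepsilon^2e^{-i\theta_1/2}\,rb(r)$, with $r=2\cos(\theta_1/2)/\varepsilon$. The function $rb(r)$ vanishes at zero and has bounded variation on $[0,\infty)$. The last term thus has total variation at most $C\varepsilon^2$, and its $m$th Fourier coefficient is at most $C\varepsilon^2/m$. Taking $\varepsilon$ to be a small constant times $1/m$ gives $|\hat s(\nu)|\ge cm^{-3}$. \done

For (c), and again in Sec.~IV, we need the Laguerre polynomials $\ell_a$, which are orthonormal for the weight $e^{-x}$. Differentiating $\int_0^\infty x^s\ell_ae^{-x}dx=(-1)^a\binom sa\int_0^\infty x^se^{-x}dx$ at $s=1$ gives
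\begin{equation}
h=\sum_{a\ge0}h_a\ell_a,\qquad h_0=1-\gamma,\quad h_1=\gamma-2,\quad h_a=\frac1{a(a-1)}\quad(a\ge2).
\label{laguerre}
\end{equation}

{\it Proof of (c).} Let $[n^i]\in\{0,\dots,N-1\}$ be the residue of $n^i$ modulo the prime $N>k$. For signs $y_n=\pm1$ and rationally independent $\Omega_0,\dots,\Omega_k$, take
\begin{equation}
E_n=\Omega_0y_n+\sum_{i=1}^k\Omega_i[n^i].
\end{equation}
If two sums of $k$ energies agree, their indices have the same first $k$ power sums modulo $N$. By Newton's identities the indices agree up to order. The spectrum is therefore non-resonant to order $k$.

Here $S=\ln N-R$. By the Kronecker--Weyl theorem, the phases at a random time are distributed as
\begin{equation}
\theta_n=\alpha y_n+\frac{2\pi}N\sum_i(b_i+\beta_i)[n^i],
\end{equation}
with $\alpha\in[0,2\pi)$, $b\in\mathbb Z_N^k$ and $\beta\in[0,1)^k$ independent and uniform. A shift of $b_1$ permutes the cells cyclically. The average of $R$ over $b$ is thus $F_y(\alpha,\beta)=\E_bH(z_0)$, and $\sigma^2\ge\Var_{\alpha,\beta}F_y$.

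Put $\chi_n={\rm e}(\sum_ib_in^i/N)$. For any vector $v$, we have $\E_b|\sum v_n\chi_n|^2=\|v\|^2$ and $\E_b|\sum v_n\chi_n|^4\le2\|v\|^4$. Since $|\nabla H|\le C(1+|z|^2)$, the function $F_y$ has Lipschitz constant at most $C_k$, uniformly in $N$ and $y$. At $\beta=0$,
\begin{equation}
z_0=X\cos\alpha+iY\sin\alpha,\qquad X=N^{-1/2}\sum_n\chi_n,\quad Y=N^{-1/2}\sum_ny_n\chi_n .
\end{equation}
Weil's bound~\cite{Weil} states that $|X|\le k-1$ for $b\ne0$. Choose the signs independently at random. For fixed $b\ne0$ we have $\E_y|Y|^2=1$ and, by Weil's bound for $2b$, $|\E_yY^2|\le k/\sqrt N$. By the central limit theorem, any sequence of primes has a subsequence along which $(X,Y)$ converges in law to $(X_\infty,Z)$. Here $|X_\infty|\le k-1$, and $Z$ is an independent standard complex Gaussian. The fourth-moment bound lets us pass to the limit:
\begin{equation}
\E_yF_y(\alpha,0)\to\sum_{a\ge0}h_a\cos^{2a}\!\alpha\;\E_{X_\infty}\ell_a(|X_\infty|^2).
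\end{equation}
We used Mehler's formula $\E_Z\ell_a(|X\cos\alpha+Z\sin\alpha|^2)=\cos^{2a}\!\alpha\,\ell_a(|X|^2)$. The bound $|\ell_a(x)|\le e^{x/2}$ justifies averaging term by term.

No $h_a$ vanishes. If the limit were constant in $\alpha$, then $|X_\infty|^2$ would have the moments $a!$ of the exponential law, which is impossible for a bounded variable. So there are $\alpha_1,\alpha_2$ and, for large $N$ in the subsequence, signs $y$ for which $|F_y(\alpha_1,0)-F_y(\alpha_2,0)|$ stays bounded away from zero. By the Lipschitz bound, so does $\Var_{\alpha,\beta}F_y$. Every sequence of primes has such a subsequence, and hence $\liminf_N\max_y\sigma^2>0$. \done

\section{Entropy fluctuations and randomness of eigenstates}

From now on the state is pure and the cells form an orthonormal basis.

\subsection{Arbitrary eigenstates}

We now ask which properties of the eigenstates set the size of the fluctuation when resonances are absent. Let
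\begin{equation}
\eta=\sum_jr_j\max_n|u_{jn}|^2,\qquad\rho_{jl}=\frac{\braket{w_j|\omega|w_l}}{\sqrt{\bar p_j\bar p_l}}=\sum_nu_{jn}\bar u_{ln}.
\end{equation}
A small $\eta$ means that no single eigenstate dominates a typical cell.

\begin{theorem}\label{formula}
Consider any sequence of systems, each non-resonant to some order $k$, such that $k^4/d\to\infty$ and $\eta\to0$. Then
\begin{equation}
\sigma^2=\sigma_L^2+\Sigma+o\big(\sigma_L^2+1/d\big),\qquad
\Sigma=\sum_{j,l}\bar p_j\bar p_l\sum_{a\ge2}\frac{|\rho_{jl}|^{2a}}{a^2(a-1)^2}.
\label{exact}
\end{equation}
Moreover, $\kappa/N\le\kappa\sum_j\bar p_j^2\le\Sigma\le\kappa/d$, where $\kappa=\pi^2/3-3$.
\end{theorem}

{\it Proof.} Orthonormality of the eigenstates gives
\begin{equation}
\sum_j\bar p_j\bar u_{jm}u_{jn}=q_n\delta_{mn},\qquad\sum_l\bar p_j\bar p_l|\rho_{jl}|^2=r_j/d .
\label{orth}
\end{equation}
Together with $\rho_{jj}=1$, $|\rho_{jl}|\le1$ and $\sum_{a\ge2}h_a^2=\kappa$, this proves the bounds on $\Sigma$. By Theorem~\ref{upper} it suffices to prove Eq.~(\ref{exact}) for $\sigma_*^2$.

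{\it Step 1: reduction to polynomials.} Let $f=h-h_0-h_1\ell_1$. Since $\sum_j\bar p_jx_j=1$, the difference $R-R[f]$ is constant. Fix an integer $A\ge2$ and $0<\delta<1$, and put $f_A=\sum_{a=2}^Ah_a\ell_a$. Let $J$ be the set of cells with $\max_n|u_{jn}|\le\delta$. Then $\sum_{j\notin J}r_j\le\eta/\delta^2$. Define $R_A=\sum_{j\in J}\bar p_jf_A(x_j)$.

We have $(x\ell_a')'=-a\ell_{a-1}$, and the functions $x\ell_a''$ are orthogonal for the weight $e^{-x}$, with squared norms $a(a-1)$. Hence $\int_0^\infty\Gamma(f-f_A)e^{-x}dx\le C/A$. As $\delta\to0$, the law of $x_j$ tends to the exponential law uniformly for $j\in J$, by the central limit theorem. Lemma~\ref{one} makes $\Gamma(f-f_A)(x_j)$ uniformly integrable. Apply Lemma~\ref{hess} with $f_j=f-f_A$ on $J$ and $f_j=f$ elsewhere. It gives
\begin{equation}
d\,\Var(R-R_A)\le C/A+\varepsilon_A(\delta)+C\eta/\delta^2,
\label{trunc}
\end{equation}
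where $\varepsilon_A(\delta)$ is independent of the system and tends to zero with $\delta$.

{\it Step 2: the variance of $R_A$.} The polynomial $(-1)^aa!\,\ell_a(|z|^2)$ is the Wick-ordered form of $z^a\bar z^a$. We expand $\E\,\ell_a(x_j)\ell_b(x_l)$ in cumulants~\cite{LS}, for $2\le a,b\le A$ and $j,l\in J$. The terms correspond to partitions of $2a$ factors at $j$ and $2b$ factors at $l$ into blocks. Wick ordering removes every partition that contains a block of two factors from the same side. Subtracting the product of the means leaves the partitions in which some block links the two sides.

A block vanishes unless it has equally many conjugated and unconjugated factors, so all blocks have even size. A block with $\alpha$ factors at $j$ and $\beta$ at $l$ equals a numerical constant times $B_{jl}$. Here $B_{jl}$ is the sum over $n$ of the product of the corresponding $u_{jn}$, $u_{ln}$ and their conjugates. Write $[X]=\sum_{j,l\in J}\bar p_j\bar p_lX_{jl}$. Then
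\begin{align}
|B_{jl}|&\le\delta^{\alpha+\beta-2}&&\text{always},\label{b1}\\
[\,|B|\,]&\le\delta^{\alpha+\beta-4}/d&&\text{if }\min(\alpha,\beta)\ge2\text{ (a thick link)},\label{b2}\\
[\,|B|^2]&\le\delta^{2(\alpha+\beta-2)}/d&&\text{if }\min(\alpha,\beta)=1\text{ (a thin link)}.\label{b3}
\end{align}
The first is the Cauchy--Schwarz inequality. The second follows from $[\sum_n|u_{jn}|^2|u_{ln}|^2]\le\sum_nq_n^2$. For the third, take $\beta=1$. Equation (\ref{orth}) gives $\sum_l\bar p_l|B_{jl}|^2=\sum_nq_n|u_{jn}|^{2\alpha}\le\delta^{2\alpha-2}\sum_nq_n|u_{jn}|^2$, and we then sum over $j$.

Partitions into pairs give the Gaussian covariance, which is $|\rho_{jl}|^{2a}$ if $a=b$ and zero otherwise. Every other partition has a block of size at least four. We claim that it contributes at most $C_A\delta^2/d$ to $\Var R_A$.

If there are two thin links, apply the Cauchy--Schwarz inequality and Eq.~(\ref{b3}) to them, and Eq.~(\ref{b1}) to the other blocks. This proves the claim in that case. Otherwise there is a thick link, because the number of links with odd $\alpha$ is even. Apply Eq.~(\ref{b2}) to it and Eq.~(\ref{b1}) to the other blocks. This proves the claim unless the thick link has $\alpha=\beta=2$ and all other blocks are pairs. But those pairs would be $2a-2\ge2$ thin links, which is the first case.

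By Eq.~(\ref{orth}), the terms of $\Sigma$ with $a>A$ sum to at most $CA^{-3}/d$. Those with a cell outside $J$ sum to at most $C\eta/(\delta^2d)$. Therefore
\begin{equation}
d\,|\Var R_A-\Sigma|\le CA^{-3}+C_A\delta^2+C\eta/\delta^2 .
\label{varA}
\end{equation}

{\it Step 3: the covariance with $L$.} The non-constant modes of $L$ are $\zeta_m\bar\zeta_n$ with $m\ne n$. Expand $\E[R_A\bar\zeta_m\zeta_n]$ in cumulants. The factors $\bar\zeta_m$ and $\zeta_n$ must lie in different blocks. The result is a linear combination, with coefficients depending only on $A$, of the sums
\begin{equation}
X_{mn}=\sum_{j\in J}\bar p_j\,t_j\,u_{jm}|u_{jm}|^{2\alpha}\,\bar u_{jn}|u_{jn}|^{2\beta}.
\end{equation}
Here $t_j\in[0,1]$ is the product of the remaining blocks, each of size at least four. If $\alpha=\beta=0$, there is at least one such block, and $t_j\le\delta^2$. Now $\sum_{m,n}|X_{mn}|^2=[\,t_jt_lB_{jl}B'_{jl}]$, where the links $B$ and $B'$ have $2\alpha+1$ and $2\beta+1$ factors on each side. This is at most $\delta^2/d$, by Eqs.~(\ref{b1}) and (\ref{b2}) if $\alpha+\beta\ge1$, and by Eq.~(\ref{b3}) otherwise. Hence
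\begin{equation}
|{\rm Cov}(L,R_A)|\le C_A\delta\,\sigma_L/\sqrt d .
\label{cov}
\end{equation}
Combine Eqs.~(\ref{trunc}), (\ref{varA}) and (\ref{cov}). Taking the limit along the sequence, then $\delta\to0$, and then $A\to\infty$ proves the theorem. \done

No assumption of randomness enters Eq.~(\ref{exact}). Suppose that all $N$ eigenstates are equally populated and that the spectrum is fully non-resonant. Then $\omega$ is proportional to the identity, so $\sigma_L=0$ and $\rho_{jl}=\delta_{jl}$. It follows that
\begin{equation}
N\sigma^2\to\kappa\qquad\text{whenever}\quad\max_{j,n}|\braket{w_j|\phi_n}|\to0 .
\label{flat}
\end{equation}
This is the smallest limit that Theorem~\ref{formula} allows when $d$ is of order $N$. It applies to plane waves with the initial state $w_0$.

Equation (\ref{flat}) is realized by an integrable Hamiltonian, without any exchange of spectra. Take a particle hopping on a ring of odd prime length $N$ with a flux, so that $E_n=-2\cos(2\pi n/N+\vartheta)$, and let $e^{i\vartheta}$ be transcendental. The argument of Refs.~\cite{Tasaki,ST} shows that this spectrum is fully non-resonant. A relation $\sum\nu_nE_n=0$ forces $\xi=\sum\nu_n{\rm e}(n/N)$ to vanish, since otherwise $e^{2i\vartheta}=-\bar\xi/\xi$ would be algebraic. As $N$ is prime, all $\nu_n$ are then equal, and $\sum\nu_n=0$ makes them zero.

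\subsection{Random eigenstates}

We model Berry's conjecture by taking the $N$ eigenstates to be the columns of a Haar-random unitary matrix $U$. The spectrum is now arbitrary. Let $g$ be its largest multiplicity and $\Lambda$ its width. The initial state is $w_0$, and $F(t)=|\braket{w_0|\psi(t)}|^2$ is the revival probability. Define
\begin{equation}
S_0=\sum_{i=2}^{N-1}\frac1i,\qquad\mathcal S(F)=-h(F)-h(1-F)+(1-F)S_0 .
\end{equation}

\begin{theorem}\label{haar}
Let $N\ge3$, and let $\sigma_{\rm rev}^2$ be the temporal variance of $\mathcal S(F(t))$. For every spectrum,
\begin{equation}
\E_U\sigma^2=\E_U\sigma_{\rm rev}^2+\frac\kappa N+O\Big(\frac g{N^2}\Big).
\label{haarvar}
\end{equation}
If $g=1$ and $\Delta_2>0$, then $\E_U\sigma_{\rm rev}^2\le C\ln^2N/N^2$. For every spectrum and every $T>0$, with probability at least $1-1/N$,
\begin{equation}
\sup_{|t|\le T}|S(t)-\mathcal S(F(t))|\le C\ln N\sqrt{\frac{\ln[N(1+\Lambda T)]}N}.
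\label{uniform}
\end{equation}
\end{theorem}

{\it Proof.} Let $\chi_t$ be the normalized component of $\psi(t)$ orthogonal to $w_0$, and let $M=N-1$. Then
\begin{equation}
Y_t:=S(t)-\mathcal S(F(t))=[1-F(t)]\,[S(\chi_t)-S_0].
\end{equation}
We may replace $U$ by $VU$, where $V$ is an independent Haar-random unitary that fixes $w_0$. This leaves $F$ unchanged and sends $\chi_t$ to the uniform unit vector $V\chi_t\in\mathbb C^M$. Its cell probabilities are uniform on the simplex. Their entropy has mean $S_0$ and variance~\cite{WW}
\begin{equation}
v=\frac{\pi^2/3-2}{M+1}-\sum_{i>M}\frac1{i^2}=\frac\kappa N+O(N^{-2}),
\end{equation}
as one finds by differentiating the Dirichlet moments. Thus $\E_VY_t=0$ and $\E_VY_t^2=v(1-F)^2$, so that
\begin{equation}
\E_U\sigma^2=\E_U\sigma_{\rm rev}^2+v\,\E_U\overline{(1-F)^2}-\E_U(\overline Y)^2 .
\label{split}
\end{equation}
If the levels have multiplicities $g_i$, then $\E_U\overline F=\sum_ig_i(g_i+1)/[N(N+1)]\le2g/N$.

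To bound the last term of Eq.~(\ref{split}), consider the operator that averages a phase-invariant function over all unit vectors at a fixed overlap $\rho\ge0$ with a given one. It commutes with the unitary group. It therefore acts as a scalar on each irreducible space of harmonic polynomials of bidegree $(a,a)$. We find this scalar by applying it to $(z_1+z_2)^a(\bar z_1-\bar z_2)^a$ at the point $(1,0,\dots,0)$. The result is the mean of $[(\rho+\rho'y)(\rho-\rho'\bar y)]^a$, where $\rho'=\sqrt{1-\rho^2}$ and $y$ is a coordinate of a uniform unit vector in $\mathbb C^{M-1}$. The bracket has modulus at most $\rho^2+\rho'^2|y|^2\le1$. For $a\ge1$ the scalar is thus at most $\rho^2+1/(M-1)$ in modulus.

Take $\rho=|\braket{\chi_s|\chi_t}|$. Since $[1-F(s)][1-F(t)]\rho^2\le2F(t-s)+2F(s)F(t)$, we obtain
\begin{equation}
\E_VY_sY_t\le v\big[2F(t-s)+2F(s)F(t)+1/(M-1)\big].
\end{equation}
Averaging over both times gives $\E_U(\overline Y)^2\le Cg/N^2$, which proves Eq.~(\ref{haarvar}).

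Next, $|\mathcal S(F)-S_0|\le F\ln N+F\ln(e/F)\le2F\ln N+1/N$. If $g=1$ and $\Delta_2>0$, then $\overline{F^2}\le2(\sum q_n^2)^2\le2N\sum q_n^4$, whose mean is at most $48/N^2$. This gives the bound on $\E_U\sigma_{\rm rev}^2$.

Finally, $S$ and $\mathcal S(F)$ are functions on the unit sphere with Lipschitz constant at most $C\ln N$. For $S$, the squared gradient is at most $4\sum_jp_j(1+\ln p_j)^2\le C\ln^2N$. For $\mathcal S(F)$, put $F=\cos^2\beta$ and differentiate in $\beta$. As in Ref.~\cite{Singh}, L\'evy's lemma shows that $|Y_t|>\varepsilon$ has probability at most $2\exp(-cN\varepsilon^2/\ln^2N)$ at a fixed time. Up to a common phase, $\psi(t)$ moves with speed at most $\Lambda$. A union bound over times spaced by $1/(N\Lambda)$ gives Eq.~(\ref{uniform}). \done

With random eigenstates, then, the spectrum affects the entropy through the single function $F(t)$, up to the small error in Eq.~(\ref{uniform}). This is the counterpart for the entropy of the relaxation law of Ref.~\cite{Reimann16} for observables. For the lowest $N$ levels of a square billiard, the motion has a period $T$ with $\Lambda T=O(N)$. Equation (\ref{uniform}) then holds for all times: the entropy stays on a flat plateau, and every sizable dip is a partial or full revival. This is the behavior found in Ref.~\cite{ZhuWu} for chaotic eigenstates with integrable eigen-energies. Theorem~\ref{haar}, Theorem~\ref{lower}(c) and Eq.~(\ref{flat}) together give Table~\ref{table}.

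\section{Conclusion}

We have proved a quantum $H$ theorem that needs neither coarse-graining nor any assumption on the eigenstates. The relevant property of the eigen-energies is the order $k$ up to which they are non-resonant. No fixed order guarantees vanishing fluctuations, while a growing order does as soon as $d\gg\ln^2N$. Without resonances, the eigenstates enter the leading variance only through $\sigma_L$ and the time-averaged state, and plane waves do as well as random vectors. Random eigenstates become important when resonances are present, because they confine the effect of those resonances to revivals.

Two questions remain open. The worst fluctuation at order $k$ is of size $k^{-3}$ when $\Theta=0$, but for general eigenstates we only place it between $k^{-3}$ and $k^{-2}$. Also, we have proved neither non-resonance nor Berry's conjecture for the ripple billiard of Ref.~\cite{ZhuWu}, so the application to that particular system is conditional.

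\end{document}
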